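# A short proof of the D'Adderio–Iraci formula for decorated parallelogram polyominoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Adderio and Iraci expressed the $q,t$-enumerator of decorated reduced parallelogram polyominoes in terms of Delta operators, and deduced the $h_mh_n$ case of the Delta conjecture. We prove their theorem from three textbook facts about Macdonald polynomials: the Cauchy identity, the evaluation symmetry, and the formula for a one-row partition. The summation formula on which the earlier proofs rest follows in a few lines if the free parameter in the evaluation symmetry is kept.

## 1. The theorem and its earlier proofs

### Notation

We use plethystic notation over $\mathbb Q(q,t)$, the Hall scalar product, and the convention $h_j=e_j=0$ for $j<0$. Write $H_\mu$ for the modified Macdonald polynomial $\widetilde H_\mu$. The cell $c$ in row $i$ and column $j$ of a partition has weight $\chi_c=q^{j-1}t^{i-1}$. Put

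$$M=(1-q)(1-t),\qquad B_\mu=\sum_{c\in\mu}\chi_c,\qquad B_r=B_{(r)}=\frac{1-q^r}{1-q},\qquad \Omega[X]=\sum_{n\ge0}h_n[X].$$

The Delta operators are defined by $\Delta_fH_\mu=f[B_\mu]H_\mu$ and $\Delta'_fH_\mu=f[B_\mu-1]H_\mu$.

An *area word* is a finite sequence $a$ of nonnegative integers that is empty or starts with $0$, and satisfies $a_{i+1}\le a_i+1$. A letter $a_i$ is a *rise* if $a_i=a_{i-1}+1$. A *decorated word* is an area word with a chosen subset of its rises. Its statistics are

$$\operatorname{dinv}(a)=\#\{i<j: a_i=a_j+1\},\qquad \operatorname{area}(a)=\sum_{a_i\text{ undecorated}}\lfloor a_i/2\rfloor .$$

An $m\times n$ *reduced parallelogram polyomino* is a pair of north-east lattice paths from $(0,0)$ to $(m,n)$, a red one weakly above a green one. Its statistics are defined in [DI, §3] through its area word, which is obtained as follows.

Draw an up step. Then read the red and green steps alternately, starting with red. Draw an up step for each red north step or green east step, and a down step for every other step. End with a down step.

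After $i$ pairs of steps the height is $1+2\delta_i$, where $\delta_i$ is the number of red north steps minus the number of green north steps read so far. So this is a bijection onto the Dyck paths in which $m+1$ up steps start at even height and $n$ start at odd height. Listing these starting heights identifies the polyominoes with the area words having $m+1$ even and $n$ odd letters. (In [DI], the letters $2j$ and $2j+1$ are written $j$ and $\bar j$.)

Let $\mathsf{RP}_{q,t}(m\backslash r,n)^{\star k}$ be the sum of $q^{\operatorname{dinv}}t^{\operatorname{area}}$ over such words with $r$ zeros, $k$ decorated even rises and no other decorations.

**Theorem 1** ([DI, Theorem 6.1]). *For $m,n,k\ge0$ and $1\le r\le m+1$,*

$$\mathsf{RP}_{q,t}(m\backslash r,n)^{\star k}=t^{m-k-r+1}\left\langle \Delta_{h_{m-k-r+1}}\Delta_{e_k}\,e_n\!\left[X\frac{1-q^r}{1-q}\right],\,e_n\right\rangle .$$

### Earlier proofs

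The undecorated $q,t$-Narayana formula is due to Aval, D'Adderio, Dukes, Hicks and Le Borgne [ADDHL], building on Haglund [H]. The proofs of Theorem 1 known to me all rest on a summation formula of D'Adderio and Vanden Wyngaerd [DV, Theorem 3.1].

- The original proof [DI] uses a recursion that [DV] deduces from that formula. The first proof of the formula takes about fifteen pages in [DIV2], and uses Tesler's identity and Haglund's results on $\nabla E_{n,k}$.
- D'Adderio, Iraci and Vanden Wyngaerd [DIV1] allowed two kinds of decoration and split the recursion into two simpler steps. They still quote the summation formula.
- D'Adderio and Romero [DR, §7] gave a much shorter proof of the summation formula. It uses commutation relations for Theta operators, which they derive from the five-term relation of Garsia and Mellit [GM].

Combining [DIV1] with [DR] gives the simplest earlier proof that I know. The $h_mh_n$ case of the Delta conjecture also follows from the general theorems of [DM] and [BHMPS], which use the Dyck path algebra and the elliptic Hall algebra respectively. Baek, Hwang, La and Yang [BHLY] recently treated the related coefficient $\langle\Delta_{h_k}\nabla e_n,e_n\rangle$ without Macdonald polynomials, by a considerably longer partial-fraction argument.

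### What is new

The statements below are known, and the contribution is the proof. The new step is the direct derivation of Lemma 2, which is the summation formula in generating-function form. It uses no Theta operators, five-term relation, Tesler identity, Macdonald Pieri rules, $E_{n,k}$ or $q$-binomial manipulations.

Lemma 2 gives a single functional equation, Proposition 3. This equation proves Theorem 1 with no separate boundary cases. Its case $r=1$ also gives the corollaries in [DI], which there needed further results from [DV] and [H].

The passage from Lemma 2 to Proposition 3 is a generating-function version of an argument in [DIV1, §3.3]. The idea of using two kinds of decoration and removing one level at a time also comes from [DIV1].

## 2. The three inputs

We use only the following facts about Macdonald polynomials. They are the plethystic forms of (4.13), (6.6) and (4.9) in [M, Chapter VI]. For this form of the second, see [GHT, Theorem 3.3].

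**Cauchy identity.** There are nonzero $w_\mu\in\mathbb Q(q,t)$ such that

$$e_n[XY/M]=\sum_{\mu\vdash n}H_\mu[X]H_\mu[Y]/w_\mu. \tag{C}$$

**Macdonald–Koornwinder symmetry.** For all partitions $\lambda,\mu$ and a variable $u$,

$$H_\mu[1-u+uMB_\lambda]\prod_{c\in\lambda}(1-u\chi_c)=H_\lambda[1-u+uMB_\mu]\prod_{c\in\mu}(1-u\chi_c). \tag{S}$$

**One row.** With $g_r[X]=h_r[X/(1-q)]$,

$$H_{(r)}=(1-q)(1-q^2)\cdots(1-q^r)\,g_r. \tag{O}$$

We first put these in the forms we need. Let $y,z$ be variables, and set

$$A=y-z,\qquad A'=ty-z,\qquad \rho_r=(1-q^r)g_r,\qquad K_\mu=\omega H_\mu/w_\mu.$$

Since $K_\mu[Y]=(-1)^{|\mu|}H_\mu[-Y]/w_\mu$, replacing $Y$ by $-Y$ in (C) gives

$$\Omega[XY/M]=\sum_\mu K_\mu[Y]H_\mu[X]. \tag{1}$$

Taking $\lambda=\varnothing$ in (S) shows that the two products in (S) are $H_\lambda[1-u]$ and $H_\mu[1-u]$. Now take $\lambda=(j)$ and $u=y/z$, and multiply by $z^{j+|\mu|}$. By (O), for all $\mu$ and all $j\ge0$,

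$$K_\mu[A]\,g_j[yMB_\mu-A]=g_j[-A]\,K_\mu[A-yMB_j]. \tag{2}$$

For nonempty $\mu$, let $\Pi_\mu$ be the product of $1-\chi_c$ over the cells $c\ne(1,1)$. For nonempty $\lambda$ and $\mu$, divide (S) by $1-u$ and set $u=1$. This gives

$$\Pi_\lambda H_\mu[MB_\lambda]=\Pi_\mu H_\lambda[MB_\mu]. \tag{3}$$

By (O), $H_{(r)}=\Pi_{(r)}\rho_r$ for $r\geq1$. So (3) gives

$$H_\mu[MB_r]=\Pi_\mu\,\rho_r[MB_\mu]\qquad(r\ge1,\ \mu\ne\varnothing). \tag{4}$$

For $\mu=(s)$ this reads $(1-q^s)h_s[(1-t)B_r]=(1-q^r)h_r[(1-t)B_s]$. This is a polynomial identity in $t$. Replacing $t$ by $z/y$ and multiplying by $y^{r+s}$ gives

$$(1-q^r)\,y^s\,h_r[AB_s]=(1-q^s)\,y^r\,h_s[AB_r]\qquad(r,s\ge1). \tag{5}$$

All infinite sums below are formal power series over $\mathbb Q(q,t)$, with finitely many terms contributing in each degree.

## 3. The functional equation

**Lemma 2.** *For $r\ge1$,*

$$\sum_\mu K_\mu[A]\,\rho_r[MB_\mu]\,H_\mu[X]=\Omega[A'X/M]\sum_{s\ge1}h_s[AB_r]\,\rho_s[X].$$

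*Proof.* Write $yMB_\mu=A+(yMB_\mu-A)$. The addition formula $g_r[X+Y]=\sum_jg_{r-j}[X]g_j[Y]$ and (2) give

$$y^rK_\mu[A]\,g_r[MB_\mu]=\sum_{j=0}^r g_{r-j}[A]\,g_j[-A]\,K_\mu[A-yMB_j].$$

On the right, only the last factor depends on $\mu$. Since $A-yMB_j=A'+(1-t)q^jy$, the Cauchy identity (1) gives

$$\sum_\mu K_\mu[A-yMB_j]\,H_\mu[X]=\Omega[A'X/M]\sum_{s\ge0}q^{js}y^sg_s[X].$$

The sum over $j$ is then the addition formula again:

$$\sum_{j=0}^r g_{r-j}[A]\,g_j[-A]\,q^{js}=g_r[A-q^sA]=h_r[AB_s].$$

This vanishes for $s=0$. Combining the three displays,

$$y^r\sum_\mu K_\mu[A]\,g_r[MB_\mu]\,H_\mu[X]=\Omega[A'X/M]\sum_{s\ge1}y^sh_r[AB_s]\,g_s[X].$$

Multiply by $1-q^r$, apply (5), and cancel $y^r$. ∎

For arbitrary alphabets $Y,Z$ and $r\ge0$, define

$$G_r(Y,Z)=\sum_\mu K_\mu[Y]\,H_\mu[MB_r]\,\Omega[ZB_\mu].$$

Since $B_0=0$, we have $G_0=1$.

This series generates the scalar products we want. By (C), $e_n[XB_r]=\sum_{\mu\vdash n}H_\mu[X]H_\mu[MB_r]/w_\mu$. Also $\langle\Omega[ZB_\mu],\varphi[Z]\rangle=\varphi[B_\mu]$ for every symmetric function $\varphi$. So for $f$ homogeneous of degree $n$, pairing in both alphabets gives

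$$\big\langle G_r(Y,Z),\,f[Y]\varphi[Z]\big\rangle=\big\langle\Delta_\varphi\,e_n[XB_r],\,\omega f\big\rangle. \tag{6}$$

**Proposition 3.** *For $r\ge1$ and any alphabet $Z$,*

$$G_r(y-z,\,Z)=\sum_{s\ge0}h_s[(y-z)B_r]\;G_s(Z,\,ty-z). \tag{7}$$

*Proof.* We claim that for every partition $\nu$,

$$\sum_\mu K_\mu[A]\,H_\mu[MB_r]\,H_\nu[MB_\mu]=\Omega[A'B_\nu]\sum_{s\ge0}h_s[AB_r]\,H_\nu[MB_s]. \tag{8}$$

If $\nu=\varnothing$, both sides equal $\Omega[AB_r]$, by (1).

If $\nu\ne\varnothing$, the terms with $\mu=\varnothing$ or $s=0$ vanish. Put $X=MB_\nu$ in Lemma 2 and multiply by $\Pi_\nu$. The result is (8), because (3) and (4) give

$$\rho_r[MB_\mu]\,\Pi_\nu H_\mu[MB_\nu]=H_\mu[MB_r]\,H_\nu[MB_\mu],\qquad \Pi_\nu\,\rho_s[MB_\nu]=H_\nu[MB_s].$$

Now multiply (8) by $K_\nu[Z]$ and sum over $\nu$. By (1), $\sum_\nu K_\nu[Z]H_\nu[MB_\mu]=\Omega[ZB_\mu]$, so the left side becomes $G_r(A,Z)$. The right side becomes the right side of (7), by the definition of $G_s$. ∎

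## 4. Proof of Theorem 1

Let $x,v$ be two more variables. Give the letters of a decorated word the following weights, where $j\ge0$.

| Letter | $0$ | undecorated $2j+1$ | decorated odd | undecorated $2j+2$ | decorated even |
|---|---|---|---|---|---|
| Weight | $1$ | $t^jy$ | $-z$ | $t^jx$ | $-v$ |

The weight of a word is $q^{\operatorname{dinv}}$ times the product of the weights of its letters. Let $F_r(y,z;x,v)$ be the total weight of the decorated words with exactly $r$ zeros. Only the empty word has no zeros, so $F_0=1$.

**Lemma 4.** *For $r\ge1$,*

$$F_r(y,z;x,v)=\sum_{s\ge0}h_s[(y-z)B_r]\;F_s(x,v;ty,z). \tag{9}$$

*Proof.* Let $a$ be an area word with $r$ zeros and $s$ ones. Let $b$ be its subword of zeros and ones. Let $a'$ be obtained from $a$ by deleting the zeros and lowering every other letter by $1$.

A letter $\ge2$ never immediately follows a zero. So $a$ is a concatenation of zeros and $s$ blocks, each consisting of a $1$ followed by a possibly empty run of letters $\ge2$. The word $a'$ records the blocks, and $b$ records how they are interleaved with the zeros. Thus $a\mapsto(b,a')$ is a bijection onto the pairs in which

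- $b$ is a word of $r$ zeros and $s$ ones that starts with $0$, and
- $a'$ is an area word with $s$ zeros.

The rises of $a$ equal to $1$ correspond to the rises of $b$, and the other rises correspond to those of $a'$. So the bijection extends to decorated words. Moreover $\operatorname{dinv}(a)=\operatorname{dinv}(b)+\operatorname{dinv}(a')$. By the table, the weight of $a$ is the weight of $b$ times the weight of $a'$, the latter computed with $(x,v;ty,z)$ in place of $(y,z;x,v)$.

It remains to sum over $b$. For $0\le i<r$, consider the run of ones following the zero that has $i$ zeros to its right. Each of these ones adds $i$ to dinv, and only the first is a rise. The run therefore contributes

$$1+\frac{q^i(y-z)}{1-q^iy}=\frac{1-q^iz}{1-q^iy}.$$

The product over $i$ is $\Omega[(y-z)B_r]$. Its part of degree $s$ in $y,z$ is $h_s[(y-z)B_r]$. ∎

*Proof of Theorem 1.* Put $D_r(y,z;x,v)=F_r(y,z;x,v)-G_r(y-z,x-v)$. Then $D_0=0$, and for $r\ge1$, equations (7) and (9) give

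$$D_r(y,z;x,v)=\sum_{s\ge1}h_s[(y-z)B_r]\,D_s(x,v;ty,z).$$

Each factor $h_s[(y-z)B_r]$ here is homogeneous of positive degree in $y,z$. By induction on the total degree in $y,z,x,v$, all the $D_r$ vanish. Hence

$$F_r(y,z;x,v)=G_r(y-z,\,x-v). \tag{10}$$

Take the coefficient of $y^{n-d}(-z)^dx^\ell(-v)^k$. For any symmetric function $f$, the coefficient of $y^i(-z)^j$ in $f[y-z]$ is $\langle f,h_ie_j\rangle$. So (6) and (10) give

$$\sum_a q^{\operatorname{dinv}(a)}t^{\operatorname{area}(a)-\ell}=\big\langle\Delta_{h_\ell}\Delta_{e_k}e_n[XB_r],\,e_{n-d}h_d\big\rangle. \tag{11}$$

Here $a$ runs over the decorated words with $r$ zeros, $n$ odd letters of which $d$ are decorated, and $\ell+k$ positive even letters of which $k$ are decorated.

Theorem 1 is the case $d=0$, $\ell=m-k-r+1$. If this $\ell$ is negative, both sides of the theorem are zero. ∎

**Remark.** Take $r=1$, $d=\ell=0$ and $k=n$ in (11). The words consist of a $0$ followed by the pairs $(2b_i+1,\,2b_i+2)$, where $b$ is an area word of length $n$. Their area is $\sum b_i$, and their dinv is $\#\{i<j:b_i-b_j\in\{0,1\}\}$. So the same proof gives the $q,t$-Catalan theorem of Garsia and Haglund [GH] in its dinv form.

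## 5. The sum over $r$ and the Delta conjecture

The proof of Theorem 1 is complete. We now recover its corollaries in [DI, §6], with no further input. Put

$$R(m,n,k)=\sum_{r=1}^{m+1}\mathsf{RP}_{q,t}(m\backslash r,n)^{\star k}.$$

This is zero for $k>\min(m,n)$, since every even rise is a positive even letter preceded by an odd letter. We read $s_{k+1,1^j}$ as $0$ for $j<0$.

**Corollary 5.** *For $m,n,k\ge0$ with $m+n\ge1$,*

$$R(m,n,k)=\langle\Delta_{h_m}e_{n+1},\,s_{k+1,1^{n-k}}\rangle=\langle\Delta'_{e_{m+n-k-1}}e_{m+n},\,h_mh_n\rangle .$$

The first equality also holds, trivially, for $m=n=0$.

*Proof.* Since $h_s[y-z]=(y-z)y^{s-1}$ for $s\ge1$, the case $r=1$ of (7) is

$$G_1(y-z,Z)=1+(y-z)\sum_{s\ge1}y^{s-1}G_s(Z,\,ty-z). \tag{12}$$

Set $Z=x$. By (10), the right side becomes $1+(y-z)\sum_{m,n,k}R(m,n,k)\,x^ny^{m-k}(-z)^k$. Taking the coefficient of $x^ny^{m-k}(-z)^{k+1}$ and using (6), we get

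$$R(m,n,k)+R(m,n,k+1)=\langle\Delta_{h_n}e_{m+1},\,e_{m-k}h_{k+1}\rangle. \tag{13}$$

Write $L_N(f)=\langle\Delta_fe_N,h_N\rangle$. The identity $H_\mu[1-u]=\prod_c(1-u\chi_c)$ says that $\langle H_\mu,e_jh_{N-j}\rangle=e_j[B_\mu]$ for $\mu\vdash N$. Hence

$$\langle\Delta_fe_N,\,e_jh_{N-j}\rangle=L_N(fe_j). \tag{14}$$

At $y=0$, equation (12) reads $G_1(-z,Z)=1-z\,G_1(Z,-z)$. Let $f$ be homogeneous of degree $N$, and let $j\ge0$. Take the coefficient of $(-z)^{j+1}$ and pair with $(\omega f)[Z]$. By (6), this proves Haglund's identity [H, Corollary 2]:

$$L_{j+1}(\omega f)=\langle\Delta_{e_j}e_N,\,f\rangle. \tag{15}$$

Now put $N=m+n-k$, and suppose first that $k\le m$ and $N\ge1$. As in [DI, Theorem 5.1], apply (14) and (15) alternately to the right side of (13). It equals

$$L_{m+1}(h_ne_{m-k})=\langle\Delta_{e_m}e_N,\,e_nh_{m-k}\rangle=L_N(e_me_n)=\langle\Delta_{e_{N-1}}e_{m+n},\,h_mh_n\rangle.$$

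Therefore

$$R(m,n,k)+R(m,n,k+1)=\langle\Delta_{e_{m+n-k-1}}e_{m+n},\,h_mh_n\rangle. \tag{16}$$

In the remaining cases $k>\min(m,n)$, so the left side of (16) vanishes. The right side vanishes too. If $N\le0$, then $e_{N-1}=0$. If $N\ge1$ and $k>m$, the right side equals $L_N(e_me_n)$ by (15), which is zero because $n>N$.

Finally, take the alternating sums of (13) and of (16) over $k,k+1,\dots$, using

$$\sum_{i\ge0}(-1)^ie_{m-k-i}h_{k+1+i}=s_{k+1,1^{m-k}},\qquad \sum_{i\ge0}(-1)^ie_{j-i}[B_\mu]=e_j[B_\mu-1].$$

This gives

$$R(m,n,k)=\langle\Delta_{h_n}e_{m+1},\,s_{k+1,1^{m-k}}\rangle=\langle\Delta'_{e_{m+n-k-1}}e_{m+n},\,h_mh_n\rangle.$$

The last expression is symmetric in $m$ and $n$, so we may exchange them in the middle one. ∎

The statements for two-car parking functions follow by the relabelling in [DI, §4.2]. Delete the initial zero of an area word. Read each remaining letter $a_i$ as a row of area $\lfloor a_i/2\rfloor$, carrying car $1$ if $a_i$ is odd and car $2$ if it is even.

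The condition $a_{i+1}\le a_i+1$ says that the row area increases by at most one, and increases only when car $2$ lies directly above car $1$. This is exactly the condition for a two-car parking function. Even rises become its rises, and the pairs $i<j$ with $a_i=a_j+1$ become its diagonal inversions. So Theorem 1 also enumerates rise-decorated two-car parking functions with $r-1$ cars $2$ on the diagonal, and Corollary 5 is the $h_mh_n$ case of the rise version of the Delta conjecture [HRW].
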